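\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathscr G}
\newcommand{\KK}{\mathscr K}
\newcommand{\DD}{\mathscr D}
\newcommand{\HH}{\mathcal H}
\newcommand{\HS}{\mathbf S_2}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Metric Entropy of Elliptic Solution Operators]
{Metric Entropy of Elliptic Solution Operators\\ with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution operators of the Dirichlet problems $-\Div A\nabla u=f$ with
measurable coefficients $A\ge I$ form a precompact set in the operator norm on
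$L_2$. We find the exact order of its $\delta$-entropy in every dimension
$d\ge2$, which gives a sharp quantitative form of the compactness theorem of
homogenization theory. For scalar equations the order is $\delta^{-d}$, and the
bound is uniform in the contrast and in the domain. For systems with
$|A|\le\Lambda$ the order is again $\delta^{-d}$, with a constant independent of
$\Lambda$ once $\delta$ is small enough. For systems of two or more equations with
unrestricted contrast the order is $\delta^{-d}\log(1/\delta)$. We also remove the
logarithmic factors from the known bounds on the storage needed for a solution
operator, or for its expectation in a random medium.
\end{abstract}

\maketitle

\section{Introduction}

Homogenization without periodicity rests on the compactness theorem of Spagnolo
\cite{Sp} and of Murat and Tartar \cite{MT}: every sequence of uniformly elliptic
operators $-\Div A\nabla$ has a subsequence that G-converges to an operator of the
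same kind. On a bounded domain, G-convergence is the same as convergence of the
inverses in the operator norm on $L_2$. Thus, at a given accuracy $\delta$, only
finitely many media can be told apart by their response to all square integrable
loads. The theorem does not say how many. The logarithm of this number is the
metric entropy of Kolmogorov \cite{KT}. Up to a constant, it is the number of bits
needed to record a solution operator when nothing is known about the
microstructure. In this paper we determine its order.

To describe the results, let $\square=(0,1)^d$ with $d\ge2$. Consider all systems
of $n$ real equations
\[
-\Div A\nabla u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega$ is any open subset of $\square$ and $A$ is any measurable, possibly
nonsymmetric, coefficient with $\langle A\zeta,\zeta\rangle\ge|\zeta|^2$ and
$|A|\le\Lambda$. Let $\GG_n(\Lambda)$ be the set of the operators $f\mapsto u$ on
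$L_2(\square)^n$, and let $\GG_n(\infty)$ be the union of these sets over $\Lambda$.
We write $\HH(\KK,\delta)$ for the $\delta$-entropy of a set $\KK$ in the operator
norm. We prove that, for small $\delta$,
\begin{align}
\HH(\GG_1(\Lambda),\delta)&\sim\delta^{-d}
 &&\text{if }2\le\Lambda\le\infty,\label{i1}\\
\HH(\GG_n(\Lambda),\delta)&\sim\delta^{-d}
 &&\text{if }2\le\Lambda<\infty\text{ and }\delta\le\delta_0(\Lambda),\label{i2}\\
\HH(\GG_n(\infty),\delta)&\sim\delta^{-d}\log(1/\delta)
 &&\text{if }n\ge2,\label{i3}
\end{align}
with constants that depend only on $d$ and $n$ (see Theorems \ref{T1}--\ref{T3}).

The unit ball of $H^1(\square)$ also has entropy of order $\delta^{-d}$ in $L_2$
(see \cite{BS}). So, by \eqref{i1} and \eqref{i2}, the entire solution operator is
no more expensive to record than one function of finite energy. For scalar
equations this holds even at unbounded contrast, where limits may be nonlocal
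\cite{Mosco,CS1}. By \eqref{i3}, it fails at unbounded contrast for systems.

Entropy estimates as a measure of compactness in PDE were obtained for
conservation laws by De Lellis and Golse \cite{DG}, in answer to a question of Lax.
For elliptic equations with rough coefficients, the closest earlier work concerns
compression of the solution operator. Bebendorf and Hackbusch \cite{BH}
approximated it by hierarchical matrices. Sparse representations in localized
bases adapted to the coefficient were developed in \cite{MP,Ow,HZ,SSO}. The result
most directly comparable with ours is due to Feischl and Peterseim \cite{FP}. For
scalar equations of bounded contrast, they approximate the solution operator, or
its expectation, to within $\delta$ in the operator norm on $L_2$ by a matrix with
$O(\delta^{-d}|\log\delta|^{2d+1})$ nonzero entries. Such results determine the
entropy up to a power of $\log(1/\delta)$. As far as we know, its exact order had
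not been found in any of the three cases above. Our Theorem \ref{T4} reduces the
storage to $O(\delta^{-d})$, uniformly in the contrast. Unlike \cite{FP}, we do not
study the cost of computing the compressed operator.

We now outline the proof. As in \cite{BCR}, we split a solution operator into blocks
that connect the dyadic scales $2^{-j}$ and $2^{-k}$. The energy estimate bounds
such a block by $C2^{-j-k}$, so only the blocks with $2^{j+k}\lesssim1/\delta$
matter. This is the usual hyperbolic cross (see \cite{DTU}), and it gives the upper
bound in \eqref{i3}. The logarithm counts the blocks with $2^{j+k}\sim1/\delta$.
To remove it, we show that the cost of a block, relative to its number of entries,
decays exponentially in $j\wedge k$. In view of \eqref{i3}, the energy estimate
cannot give this, and we use three further arguments.

For scalar equations, the maximum principle allows only a few large entries in
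each row. The logarithmic test function, familiar from the work of Nash and Moser
\cite{Nash,Moser}, shows that the other entries have a small Hilbert--Schmidt norm.
Neither step involves an upper bound for $A$. For systems, a Combes--Thomas
estimate \cite{CT} serves the same purpose when $j\wedge k\gtrsim\log\Lambda$. For
the remaining blocks, we find an intermediate scale at which all the relevant
solutions are nearly affine, in the spirit of \cite{Do}. The Caccioppoli inequality,
used as in \cite{BH,BL}, then shows that their fine structure is locally described
by $n(d+1)$ correctors. The lower bound in \eqref{i3} comes from realizing
arbitrary nonnegative finite-rank interactions by stiff systems with two
components. A closure theorem of this type for three-dimensional elasticity is due
to Camar-Eddine and Seppecher \cite{CS2}.

Section \ref{S2} fixes the notation. Section \ref{S3} introduces the solution
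operators and proves the estimates we need for them, and Section \ref{S4} reduces
the problem to single blocks. The theorems are stated in Section \ref{S5} and
illustrated in Section \ref{S6}. They are proved in Section \ref{S7}, apart from
the construction of nonlocal limits, which is given in Appendix \ref{SA}.

\section{Notation}\label{S2}

All spaces are real; a complex system is treated as a real one with twice as many
components. We write $L_2=L_2(\square)^n$, with norm $\|\cdot\|$ and inner product
$(\cdot,\cdot)$. The same symbol $\|\cdot\|$ denotes the operator norm on $L_2$.
Functions are extended by zero outside their domains, and $\one_\Sigma$ is the
characteristic function of $\Sigma$.

Let $-\Delta$ be the Dirichlet Laplacian on $\square$. Its $m$th eigenvalue is at
least $1$ and is comparable to $m^{2/d}$. For $|s|\le1$, let $H^s$ be the space with
norm $\|(-\Delta)^{s/2}u\|$. From now on, therefore, $H^1$ stands for
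$H^1_0(\square)^n$ with norm $\|\nabla u\|$, and $H^{-1}$ is its dual.

The Schatten classes are denoted by $\mathbf S_p$, so that $\HS$ is the
Hilbert--Schmidt class. Truncating the singular value decomposition of
$T\in\mathbf S_p$ at a level $\theta>0$ gives an operator $F$ with
\begin{equation}\label{svd}
\|T-F\|\le\theta,\qquad\|F\|\le\|T\|,\qquad
\operatorname{rank}F\le\theta^{-p}\|T\|_{\mathbf S_p}^p.
\end{equation}

The entropy $\HH(\KK,\delta)$ is the logarithm of the least number of closed balls
of radius $\delta$ that cover $\KK$. Their centers form a $\delta$-net. Unless
stated otherwise, the operator norm on $L_2$ is used. A set and its closure have
the same entropy. We use two standard consequences of volume comparison in an
$N$-dimensional normed space. First, a ball of radius $r$ contains a $\theta$-net
of itself with at most
\begin{equation}\label{vol}
(1+2r/\theta)^N
\end{equation}
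points. Second, the unit ball contains $2^N$ points at mutual distances at least
$1/2$.

The convex hull of $\KK$ is $\co\KK$, and its closure is $\overline{\co}\,\KK$. We
write $\alpha\lesssim\beta$ for $\alpha\le C\beta$, where $C$ depends only on $d$
and $n$ unless otherwise indicated, and $\alpha\sim\beta$ for a two-sided bound.
The symbols $\wedge$ and $\vee$ denote minimum and maximum.

\section{Solution operators}\label{S3}

Let $\Omega\subset\square$ be open. Let $A$ be a measurable function on $\Omega$
whose values are linear maps on $\R^{n\times d}$ such that
\begin{equation}\label{ell}
\langle A(x)\zeta,\zeta\rangle\ge|\zeta|^2,\qquad|A(x)\zeta|\le\Lambda|\zeta|.
\end{equation}
For $\lambda\ge0$ and $f\in H^{-1}$, define $u=G_\lambda f\in H^1_0(\Omega)^n$ by
\begin{equation}\label{weak}
(A\nabla u,\nabla v)+\lambda(u,v)=(f,v),\qquad v\in H^1_0(\Omega)^n.
\end{equation}
The solution operator is $G=G_0$. For $1\le\Lambda<\infty$, the class
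$\GG_n(\Lambda)$ consists of the operators $G$ for all $\Omega$ and all $A$
satisfying \eqref{ell}, and $\GG_n(\infty)=\bigcup_\Lambda\GG_n(\Lambda)$. These
classes are invariant under taking adjoints.

We also work with finite convex combinations $G\in\co\GG_n(\Lambda)$. In that case
we fix a representation of $G$ and let $G_\lambda$ be the same combination of the
corresponding operators. Every inequality in this section is preserved under
convex combinations, so it is enough to prove it for one pair $(\Omega,A)$.

\begin{lem}\label{Lbasic}
For $G\in\co\GG_n(\infty)$ and $\lambda\ge0$, we have
\begin{equation}\label{basic}
\|G_\lambda\|_{H^{-1}\to H^1}\le1,\qquad
\|G-G_\lambda\|_{\mathbf S_d(H^{-1},H^1)}\lesssim\lambda.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows by taking $v=u$ in \eqref{weak}. Next,
$G-G_\lambda=\lambda G_\lambda\iota G$, where $\iota$ is the embedding of $H^1$ into
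$H^{-1}$. The singular values of $\iota$ are the reciprocals of the eigenvalues of
$-\Delta$, so $\iota\in\mathbf S_d$.
\end{proof}

The next lemma is specific to scalar equations and does not involve $\Lambda$.

\begin{lem}\label{Lscalar}
Let $G\in\co\GG_1(\infty)$ and $\lambda,t>0$. For a measurable $Q\subset\square$,
the function $g=G_\lambda\one_Q$ satisfies $0\le g\le1/\lambda$ and
\begin{equation}\label{fisher}
\int_\square\frac{|\nabla g|^2}{g+t}\,dx\le|Q|\log\Bigl(1+\frac1{\lambda t}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Testing \eqref{weak} with $g\wedge0$ and with $(g-1/\lambda)\vee0$ shows that both
functions vanish. Now take $v=\log(1+g/t)\in H^1_0(\Omega)$. Since $(g,v)\ge0$, the
left-hand side of \eqref{fisher} is at most $\int_Qv\,dx$, which gives the claim.
The inequality passes to convex combinations because $(\xi,s)\mapsto|\xi|^2/s$ is
convex for $s>0$.
\end{proof}

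For systems we use exponential decay instead.

\begin{lem}\label{LCT}
Let $G\in\co\GG_n(\Lambda)$ with $\Lambda<\infty$, and let $\lambda>0$. For a cube
$Q\subset\square$ and a unit vector $e\in\R^n$, the function $g=G_\lambda(\one_Qe)$
satisfies
\begin{equation}\label{CT}
\int_\square\exp\bigl(\Lambda^{-1}\sqrt\lambda\,\dist(x,Q)\bigr)|\nabla g|^2\,dx
\le\frac{|Q|}\lambda.
\end{equation}
\end{lem}

\begin{proof}
Denote the weight by $w$. Then $w=1$ on $Q$ and $\Lambda|\nabla w|\le\sqrt\lambda\,w$.
Taking $v=wg$ in \eqref{weak}, we get
\[
\int w|\nabla g|^2+\lambda\int w|g|^2\le\int_Q|g|+\sqrt\lambda\int w|\nabla g||g|.
\]
By Young's inequality, the right-hand side does not exceed
$|Q|/(2\lambda)+\frac12\int w|\nabla g|^2+\lambda\int w|g|^2$.
\end{proof}

\section{Haar blocks}\label{S4}

Let $\DD_j$ be the family of dyadic subcubes of $\square$ with side $2^{-j}$. Let
$V_j\subset L_2$ consist of the functions that are constant on each of them, and
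let $E_j$ be the orthogonal projection onto $V_j$. Operators from $V_j$ to $V_k$ are
identified with matrices by means of the orthonormal bases
$|Q|^{-1/2}\one_Qe_\alpha$, where $e_1,\dots,e_n$ is the standard basis of $\R^n$.

Set $P_0=E_0$ and $P_k=E_k-E_{k-1}$. These projections are mutually orthogonal and
sum to the identity. If $k\ge1$ and $R\in\DD_{k-1}$, the Poincar\'e inequality in
$L_1$ gives
\begin{equation}\label{poinc}
|P_ku|\lesssim2^{-k}\fint_R|\nabla u|\,dx\qquad\text{on }R.
\end{equation}
Hence $\|P_ku\|\lesssim2^{-k}\|u\|_{H^1}$ for all $k\ge0$. By duality,
$\|P_jf\|_{H^{-1}}\lesssim2^{-j}\|f\|$. For $G\in\co\GG_n(\infty)$, we introduce the
normalized blocks
\[
B_{kj}(G)=2^{j+k}P_kGP_j.
\]
By Lemma \ref{Lbasic}, $\|B_{kj}(G)\|\lesssim1$. Blocks with the same value of $j+k$
act between mutually orthogonal subspaces, so the norm of their sum is the largest
of their norms. Consequently, for any $J\ge0$ and any operators $T_{kj}$,
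\begin{equation}\label{cross}
\Bigl\|G-\sum_{j+k\le J}2^{-j-k}P_kT_{kj}P_j\Bigr\|
\le C2^{-J}+\sum_{l=0}^J2^{-l}\max_{j+k=l}\|B_{kj}(G)-P_kT_{kj}P_j\|.
\end{equation}

Let $\KK\subset\co\GG_n(\infty)$. We call a pair $(j,k)$ \emph{compressible} for
$\KK$ if $i=j\wedge k\ge1$ and
\begin{equation}\label{compr}
\HH\bigl(B_{kj}(\KK),C_02^{-i/7}\bigr)\le C_0\,i\,2^{-i/7}\,2^{d(j+k)}.
\end{equation}
Here $C_0$ depends only on $d$ and $n$ and is taken large enough for
Lemmas \ref{Lnet} and \ref{Lhom} below. If $\KK$ is invariant under taking
adjoints, then $(j,k)$ is compressible exactly when $(k,j)$ is.

\begin{lem}\label{Lsum}
Let $b_l$ be the number of pairs with $j+k=l$ that are not compressible for $\KK$.
There is $C_1=C_1(d,n)\ge1$ such that, for every $J\ge0$,
\[
\HH(\KK,C_12^{-J})\lesssim2^{dJ}+\sum_{l=0}^Jb_l\,2^{dl}(J-l+1).
\]
\end{lem}

\begin{proof}
Fix $l=J-m$ with $0\le m\le J$. For each pair with $j+k=l$, we choose a
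$C4^{-m}$-net of $B_{kj}(\KK)$. If the pair is compressible and $j\wedge k\ge14m$, we
use the net from \eqref{compr}. The logarithms of the cardinalities of these nets
add up to $O(2^{dl})$.

At most $b_l+28m$ pairs remain. For each of them, $B_{kj}(\KK)$ is a bounded set in
a space of dimension at most $n^22^{dl}$. By \eqref{vol}, its $4^{-m}$-entropy is
$O(2^{dl}(m+1))$.

Let each $T_{kj}$ in \eqref{cross} run over the chosen net. This gives a net for
$\KK$ of radius
\[
C2^{-J}+C\sum_{m\ge0}2^{m-J}4^{-m}\lesssim2^{-J}.
\]
The logarithm of its cardinality is at most
$C\sum_{m=0}^J2^{d(J-m)}\bigl(1+(b_{J-m}+28m)(m+1)\bigr)$, and the lemma follows.
\end{proof}

\section{Main results}\label{S5}

Throughout, $d\ge2$. We begin with scalar equations.

\begin{thm}\label{T1}
For every $\delta\in(0,1]$,
\[
\HH\bigl(\overline{\co}\,\GG_1(\infty),\delta\bigr)\lesssim\delta^{-d}.
\]
The constant depends only on $d$.
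\end{thm}

For systems, the contrast matters only at moderate accuracy.

\begin{thm}\label{T2}
Let $n\ge1$ and $1\le\Lambda\le\infty$. For every $\delta\in(0,1]$,
\begin{equation}\label{T2a}
\HH\bigl(\overline{\co}\,\GG_n(\Lambda),\delta\bigr)
\lesssim\delta^{-d}\log\bigl(2(\Lambda\wedge\delta^{-1})\bigr).
\end{equation}
Moreover, there is $C$ such that, if $\Lambda<\infty$ and
$0<\delta\le\exp(-(2\Lambda)^C)$, then
\begin{equation}\label{T2b}
\HH(\GG_n(\Lambda),\delta)\lesssim\delta^{-d}.
\end{equation}
All the constants depend only on $d$ and $n$.
\end{thm}

The matching lower bounds hold for much smaller classes.

\begin{thm}\label{T3}
\textup{(a)} Fix a nonempty open set $\Omega\subset\square$ and $\Lambda>1$. Let
$\KK$ be the set of solution operators on $\Omega$ with $A=aI$, where $a$ is a smooth
function and $1\le a\le\Lambda$. Then $\HH(\KK,\delta)\ge c\delta^{-d}$ for
$0<\delta\le c$, where $c>0$ depends only on $d$, $\Omega$ and $\Lambda\wedge2$.

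\textup{(b)} Let $n\ge2$, and let $\KK\subset\GG_n(\infty)$ be the set of solution
operators with $\Omega=\square$ and symmetric $A$. Then
$\HH(\KK,\delta)\ge c\delta^{-d}\log(1/\delta)$ for $0<\delta\le c$, where $c>0$
depends only on $d$.
\end{thm}

These three theorems give \eqref{i1}--\eqref{i3}. In particular, for $n\ge2$ the
range of $\delta$ in \eqref{T2b} has to depend on $\Lambda$. We do not claim that the
threshold stated there is optimal.

The entropy can also be computed in stronger norms.

\begin{cor}\label{C1}
Let $\Lambda>1$, and assume that $n=1$ or $\Lambda<\infty$. Let $s,t\in[0,1)$ and
$r=s\vee t$. Then, for small $\delta$, the entropy of $\GG_n(\Lambda)$ in the norm of
operators from $H^{-s}$ to $H^t$ is comparable to $\delta^{-d/(1-r)}$. The constants
depend only on $d$, $n$, $r$ and $\Lambda$.
\end{cor}

Our last theorem concerns storage and matrix--vector multiplication.

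\begin{thm}\label{T4}
Put $L=1$ if $n=1$, and $L=\log2\Lambda$ if $n\ge2$ and $\Lambda<\infty$. For every
$G\in\overline{\co}\,\GG_n(\Lambda)$ and $J\ge0$, there is an operator
$\tilde G=E_J\tilde GE_J$ with $\|G-\tilde G\|\lesssim2^{-J}$ that is specified by
$O(L2^{dJ})$ real numbers and indices. It can be applied to an element of $V_J$ in
$O(L2^{dJ})$ arithmetic operations. The constants depend only on $d$ and $n$.
\end{thm}

\section{Examples}\label{S6}

\subsection{Random media}
The mean of any random element of $\GG_n(\Lambda)$ belongs to
$\overline{\co}\,\GG_n(\Lambda)$. Hence Theorem \ref{T1}, the bound \eqref{T2a} and
Theorem \ref{T4} apply to expected solution operators. Both the coefficient and the
domain may be random, and no stationarity or mixing is needed. In the scalar case,
the contrast only has to be finite almost surely.

\subsection{High contrast, perforations and drifts}
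The closure of $\GG_1(\infty)$ contains the nonlocal limits produced by highly
conducting fibers in a unit background (see \cite{Mosco,CS1}). It also contains the
limits of Dirichlet problems in perforated domains, with their capacitary terms
\cite{CM}. Taking $A=I+S$ with a smooth skew-symmetric $S$, we obtain the operators
$-\Delta+b\cdot\nabla$ with smooth divergence-free drifts of any strength. By
Theorem \ref{T1}, one list of $\exp(C\delta^{-d})$ operators approximates all these
solution operators to within $\delta$.

\subsection{Elasticity}
Let $n=d$, and let $\zeta^s$ be the symmetric part of a matrix $\zeta$. Suppose that
a bounded elasticity tensor $\mathsf C$ satisfies
$\langle\mathsf C\zeta^s,\zeta^s\rangle\ge2|\zeta^s|^2$. Define $A$ by
\[
\langle A\zeta,\eta\rangle=\langle\mathsf C\zeta^s,\eta^s\rangle
+\tr\zeta\tr\eta-\tr(\zeta\eta).
\]
The last two terms integrate to zero on gradients of $H^1_0$-functions, so they do
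not change the Dirichlet problem. Since $2|\zeta^s|^2=|\zeta|^2+\tr\zeta^2$, the
coefficient $A$ satisfies \eqref{ell}. Thus Theorems \ref{T2} and \ref{T4} cover
linear elasticity with measurable moduli.

\section{Proof of the main results}\label{S7}

\subsection{Blocks between two fine scales}
Put $j_0=1$ if $n=1$. If $n\ge2$, put $j_0=\lfloor7\log_2\Lambda\rfloor+1$, which is
infinite when $\Lambda=\infty$. We show that the blocks with $j\wedge k\ge j_0$ are
close to sums of a sparse matrix and a matrix of low rank.

\begin{lem}\label{Lsplit}
Let $G\in\co\GG_n(\Lambda)$, $j_0\le j\le k$ and $\mu=2^{j/7}$. There are matrices
$S,F\colon V_j\to V_k$ such that
\[
\|B_{kj}(G)-P_k(S+F)P_j\|\le2/\mu,\qquad\|S\|+\|F\|\lesssim2^{dj/2},
\]
$S$ has $O(2^{d(j+k)}/\mu)$ nonzero entries, and $F$ has rank $O(2^{dj}/\mu)$.
\end{lem}

\begin{proof}
Take $\lambda=\mu^5$. We have $B_{kj}(G)=P_k(M+M')P_j$, where
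\[
M=2^{j+k}P_kG_\lambda E_j,\qquad M'=2^{j+k}P_k(G-G_\lambda)P_j.
\]
By Lemma \ref{Lbasic}, $\|M\|\lesssim2^j$, $\|M'\|\lesssim1$ and
$\|M'\|_{\mathbf S_d}\lesssim\lambda$. According to \eqref{svd}, $M'$ is within
$1/\mu$ of a matrix $F'$ with $\|F'\|\lesssim1$ and
\[
\operatorname{rank}F'\lesssim\mu^{6d}\le\mu^{7d-1}=2^{dj}/\mu.
\]

To deal with $M$, write $g_{Q,\alpha}=G_\lambda(\one_Qe_\alpha)$ for $Q\in\DD_j$. We
will divide the pairs $(Q,R)\in\DD_j\times\DD_{k-1}$ into heavy and light ones in
such a way that
\begin{align}
\#\{Q:(Q,R)\text{ is heavy}\}&\lesssim2^{dj}/\mu
&&\text{for every }R,\label{heavy}\\
\sum_{R:\,(Q,R)\text{ light}}|R|\Bigl(\fint_R|\nabla g_{Q,\alpha}|\Bigr)^2
&\lesssim4^{-j}\mu^{-3}|Q|&&\text{for every }Q\text{ and }\alpha.\label{light}
\end{align}

Suppose first that $n=1$, and drop the index $\alpha$. Let $t=4^{-j}\mu^{-4}$, so that
$1/(\lambda t)=4^j/\mu=\mu^{13}$. Call $(Q,R)$ heavy if $\fint_Rg_Q>t$. By
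Lemma \ref{Lscalar}, the functions $g_Q$ are nonnegative and their sum
$G_\lambda\one_\square$ is at most $1/\lambda$. So each $R$ belongs to at most
$4^j/\mu$ heavy pairs. This gives \eqref{heavy}, because $d\ge2$. For a light pair,
the Cauchy--Schwarz inequality yields
\[
\Bigl(\fint_R|\nabla g_Q|\Bigr)^2\le\fint_R(g_Q+t)\fint_R\frac{|\nabla g_Q|^2}{g_Q+t}
\le2t\fint_R\frac{|\nabla g_Q|^2}{g_Q+t}.
\]
By \eqref{fisher}, the sum in \eqref{light} is therefore at most
$2t|Q|\log(1+\mu^{13})\lesssim t\mu|Q|$, as required.

Now let $n\ge2$. Then $\mu\ge\Lambda$, since $j\ge j_0$. Call $(Q,R)$ heavy if
$\dist(Q,R)\le1/\mu$. The sides of $Q$ and $R$ are at most $2^{1-j}\le2/\mu$, so each
$R$ belongs to $O((2^j/\mu)^d)$ heavy pairs, and \eqref{heavy} holds. By \eqref{CT},
the sum in \eqref{light} is at most
\[
\int_{\dist(x,Q)>1/\mu}|\nabla g_{Q,\alpha}|^2\le|Q|\exp(-\mu^{3/2}/\Lambda)
\le|Q|e^{-\sqrt\mu}\lesssim\mu^{-17}|Q|.
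\]
Since $\mu^{-17}=4^{-j}\mu^{-3}$, this proves \eqref{light}.

In both cases, a column of $M$ corresponds to a cube $Q\in\DD_j$, and a row
corresponds to a child of some $R\in\DD_{k-1}$. Let $S$ keep the entries of $M$ for
which $(Q,R)$ is heavy and vanish elsewhere. By \eqref{heavy}, it has
$O(2^{d(j+k)}/\mu)$ nonzero entries. By \eqref{poinc} and \eqref{light},
\[
\|M-S\|_{\HS}^2=4^{j+k}\sum_{Q,\alpha}|Q|^{-1}\sum_{R:\,(Q,R)\text{ light}}
\|P_kg_{Q,\alpha}\|_{L_2(R)}^2\lesssim2^{dj}\mu^{-3}.
\]
In particular, $\|S\|\lesssim2^j+2^{dj/2}\lesssim2^{dj/2}$. By \eqref{svd}, $M-S$ is
within $1/\mu$ of a matrix $F''$ of rank $O(2^{dj}/\mu)$ and norm $O(2^{dj/2})$. It
remains to set $F=F'+F''$.
\end{proof}

\begin{lem}\label{Lnet}
Every pair with $j\wedge k\ge j_0$ is compressible for $\co\GG_n(\Lambda)$.
\end{lem}

\begin{proof}
We may assume that $j\le k$. Let $N=n^22^{d(j+k)}$ be the number of matrix entries.
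It suffices to construct $C/\mu$-nets for the matrices $S$ and $F$ of
Lemma \ref{Lsplit}, each with at most $\exp(CjN/\mu)$ points.

The support of $S$ lies in a set of $s=N\wedge\lceil CN/\mu\rceil$ positions. There
are at most $(eN/s)^s\le\exp(CjN/\mu)$ such sets. For each of them, we apply
\eqref{vol} in the operator norm, with dimension $s$, radius $C2^{dj/2}$ and
$\theta=1/\mu$. This gives at most $\exp(CjN/\mu)$ points.

Next, write $F=UW$, where $W\colon V_j\to\R^r$ and $U\colon\R^r\to V_k$ satisfy
$\|W\|\le1$ and $\|U\|\lesssim2^{dj/2}$, and $r\lesssim2^{dj}/\mu$ is fixed. It is
enough to approximate both factors to within $\mu^{-1}2^{-dj/2}$. They have
$O(r2^{dk})=O(N/\mu)$ entries, so \eqref{vol} again gives at most $\exp(CjN/\mu)$
points.
\end{proof}

\subsection{Blocks between widely separated scales}
When $k$ is much larger than $j$, the solutions homogenize at some scale between
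$2^{-j}$ and $2^{-k}$. This scale depends on the coefficient, and so the next lemma
is stated for the class itself and not for its convex hull.

\begin{lem}\label{Lhom}
Let $\Lambda<\infty$, $j\ge1$ and $k\ge16\Lambda^44^{(d+4)j}$. Then $(j,k)$ is
compressible for $\GG_n(\Lambda)$.
\end{lem}

\begin{proof}
Let $G\in\GG_n(\Lambda)$. Put $q=\lfloor\sqrt k/2\rfloor$, so that
$q\ge\Lambda^22^{(d+4)j}$. Let $f_1,\dots,f_N$ be an orthonormal basis of $V_j$, where
$N=n2^{dj}$, and regard $u_p=Gf_p$ as functions on $\R^d$. By \eqref{basic},
$\sum_p\|\nabla u_p\|^2\le N$.

We first choose the intermediate scale. The $q$ annuli
$\{2^{i-q}\le|\xi|<2^{i+q}\}$ with $i=2q,4q,\dots,2q^2$ are disjoint. For a given
$i$, write $u_p=u_p^-+u_p^0+u_p^+$, where the Fourier transforms of the three terms
are supported inside, on and outside the annulus. For at least one $i$,
\[
\sum_p\|\nabla u_p^0\|_{L_2(\R^d)}^2\le N/q.
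\]
We fix such an $i$ and note that $2q\le i\le k/2$.

For $R\in\DD_i$, let $3R$ be the concentric cube with three times the side, and let
$\pi_R$ be the orthogonal projection of $L_2(3R)^n$ onto the affine maps. By the
Poincar\'e inequalities of the first and second order,
\[
\|u_p-\pi_Ru_p\|_{L_2(3R)}\lesssim4^{-i}\|\nabla^2u_p^-\|_{L_2(3R)}
+2^{-i}\|\nabla u_p^0\|_{L_2(3R)}+\|u_p^+\|_{L_2(3R)}.
\]
The cubes $3R$ have bounded overlap. Squaring, summing and using Plancherel's
theorem, we obtain
\begin{equation}\label{affine}
\sum_{R\in\DD_i}\sum_p\|u_p-\pi_Ru_p\|_{L_2(3R)}^2
\lesssim4^{-i}(4^{-q}+q^{-1})N\lesssim4^{-i}N/q.
\end{equation}

Let $\Pi_R$ be the orthogonal projection of $V_j$ onto the kernel of
$f\mapsto\pi_RGf$. This kernel has codimension at most $\nu=n(d+1)$. Testing
\eqref{weak} with $\chi^2Gf$, where $\chi$ is a cutoff function for $R$ supported in
$3R$, gives the Caccioppoli inequality
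\[
\|\nabla Gf\|_{L_2(R)}\lesssim\Lambda2^i\|Gf\|_{L_2(3R)}+2^{-i}\|f\|_{L_2(3R)}.
\]
On the range of $\Pi_R$, we may replace $Gf$ on the right by $Gf-\pi_RGf$. We sum
the squares over an orthonormal basis of this range. Restriction to a subspace does
not increase the Hilbert--Schmidt norm, so \eqref{affine} yields
\[
\sum_R\|\one_R\nabla G\Pi_R\|_{\HS}^2\lesssim\Lambda^2N/q+4^{-i}N\lesssim\Lambda^2N/q.
\]
Set $M=2^{j+k}P_kGE_j$, so that $B_{kj}(G)=MP_j$ and
$\|M\|_{\HS}\lesssim2^jN^{1/2}\lesssim2^{dj}$. Since $i\le k-1$, each $R$ is a union
of cubes from $\DD_{k-1}$. Hence \eqref{poinc} and the choice of $q$ imply
\begin{equation}\label{slaved}
\Bigl\|\sum_R\one_RM\Pi_R\Bigr\|_{\HS}^2\lesssim4^j\Lambda^2N/q\lesssim4^{-j}.
\end{equation}

Write $I-\Pi_R=W_R^*W_R$ with $W_R\colon V_j\to\R^\nu$ and $\|W_R\|\le1$, and put
$U_R=\one_RMW_R^*$. By \eqref{slaved},
\[
\Bigl\|M-\sum_RU_RW_R\Bigr\|\lesssim2^{-j},\qquad
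\sum_R\|U_R\|_{\HS}^2\le\|M\|_{\HS}^2\lesssim4^{dj}.
\]
The columns of $U_R$ are elements of $V_k$ supported in $R$. So the whole family
$(U_R)$ is a point in a Euclidean ball of radius $C2^{dj}$ and dimension
$\nu n2^{dk}$. We approximate it to within $2^{-j}$, and we approximate each $W_R$ to
within $2^{-(d+1)j}$ in the operator norm. As the cubes $R$ are disjoint, this
changes $\sum_RU_RW_R$ by $O(2^{-j})$ in the Hilbert--Schmidt norm. The family
$(W_R)$ has $\nu N2^{di}\lesssim2^{dk}$ entries, because $i+j\le k$. Finally, there
are at most $k$ possible values of $i$. By \eqref{vol},
\[
\HH\bigl(B_{kj}(\GG_n(\Lambda)),C2^{-j}\bigr)\lesssim j2^{dk},
\]
which implies \eqref{compr}.
\end{proof}

\subsection{Proofs of the upper bounds}
Given $\delta\in(0,1]$, let $J\ge0$ be the least integer with $C_12^{-J}\le\delta$.
Then $2^J\sim1/\delta$.

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lnet}, every pair with $j\wedge k\ge1$ is compressible for
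$\co\GG_1(\infty)$. Thus $b_l\le2$ in Lemma \ref{Lsum}, and the entropy is
$O(2^{dJ})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The case $n=1$ is contained in Theorem \ref{T1}, so let $n\ge2$. For
$\co\GG_n(\Lambda)$, Lemma \ref{Lnet} gives $b_l\le2j_0\wedge(J+1)$ for $l\le J$. Now
\eqref{T2a} follows from Lemma \ref{Lsum}.

To prove \eqref{T2b}, let $k_0=\lceil16\Lambda^{14d+60}\rceil$ and $l_0=j_0+k_0$.
Suppose that $1\le j\le k$ and $j+k\ge l_0$. If $j\ge j_0$, then Lemma \ref{Lnet}
applies. Otherwise $2^j\le\Lambda^7$ and $k\ge k_0$, and Lemma \ref{Lhom} applies.
Hence, for $\GG_n(\Lambda)$, we have $b_l\le2$ whenever $l\ge l_0$. Since always
$b_l\le l+1$, Lemma \ref{Lsum} yields
\[
\HH(\GG_n(\Lambda),\delta)\lesssim2^{dJ}+l_02^{dl_0}(J+1).
\]
The right-hand side is $O(2^{dJ})$ when $J\ge2l_0$. This is the case for
$\delta\le\exp(-(2\Lambda)^C)$ with a suitable $C$.
\end{proof}

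\begin{proof}[Proof of Theorem \ref{T4}]
We may assume that $G\in\co\GG_n(\Lambda)$. Let $\tilde G$ be the sum in
\eqref{cross} with the following choice of $T_{kj}$ for $j+k=l=J-m$. If
$i=j\wedge k\ge j_0\vee14m$, then $T_{kj}$ is the matrix $S+F$ from
Lemma \ref{Lsplit}, with $F$ stored in factored form. (For $j>k$ we apply the lemma
to $G^*$ and transpose.) Otherwise, $T_{kj}=B_{kj}(G)$. Every block is approximated
to within $2\cdot4^{-m}$, so $\|G-\tilde G\|\lesssim2^{-J}$.

A block of the first kind is stored and applied at cost $O(2^{dl-i/7})$, and a block
of the second kind at cost $O(2^{dl})$. For each $l$, there are $O(L+m)$ blocks of
the second kind. The total is
\[
O\Bigl(\sum_{m\ge0}2^{d(J-m)}(L+m)\Bigr)=O(L2^{dJ}).
\]
Computing all the functions $P_jf$ for $f\in V_J$, applying the projections $P_k$ and
adding the results takes $O(2^{dJ})$ further operations by the fast Haar transform.
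\end{proof}

\subsection{Proofs of the lower bounds}
For part (a) of Theorem \ref{T3}, one right-hand side is enough.

\begin{lem}\label{Llow}
Let $n=1$, and let $\KK$ be as in Theorem \ref{T3}\textup{(a)}. There are
$f\in C_c^\infty(\Omega)$ and $c>0$, depending only on $d$, $\Omega$ and
$\Lambda\wedge2$, with the following property. For every dyadic $h\le c$, the set
$\KK$ contains at least $\exp(ch^{-d})$ operators, any two of which satisfy
\[
\|Gf-G'f\|_{H^r}\ge ch^{1-r},\qquad0\le r\le1.
\]
\end{lem}

\begin{proof}
Here the constants may depend on $\Omega$. Choose a dyadic cube $\Sigma$ whose closure
lies in $\Omega$, and $u_0\in C_c^\infty(\Omega)$ with $u_0=x_1$ on $\Sigma$. Let
$f=-\Delta u_0$. Fix $\varphi,\psi\in C_c^\infty(\square)$ such that
$0\le\varphi\le1$ and $\int\varphi\,\partial_1\psi=1$. Divide $\Sigma$ into
$N=|\Sigma|h^{-d}$ cubes $Q$ of side $h$, and let $\varphi_Q$ and $\psi_Q$ be the
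copies of $\varphi$ and $\psi$ obtained by rescaling $\square$ to $Q$. For
$\sigma\in\{0,1\}^N$, put
\[
a_\sigma=1+\kappa\sum_Q\sigma_Q\varphi_Q,\qquad0<\kappa\le(\Lambda\wedge2)-1,
\]
and let $u_\sigma$ be the solution with coefficient $a_\sigma I$ and right-hand side
$f$. The energy estimate gives $\|\nabla(u_\sigma-u_0)\|\le\kappa\|\nabla u_0\|$.

By the Varshamov--Gilbert bound \cite[Lemma 2.9]{Ts}, for $N\ge8$ there are at least
$2^{N/8}$ vectors $\sigma$, any two of which differ in at least $N/8$ positions. Take
two of them, $\sigma$ and $\tau$, and set
\[
v=h\sum_Q(\sigma_Q-\tau_Q)\psi_Q,\qquad g=-\Div a_\sigma\nabla v.
\]
Then $\|\nabla v\|\le C$, $\|g\|_{H^{-1}}\le C$ and $\|g\|\le C/h$. By interpolation,
$\|g\|_{H^{-r}}\le Ch^{r-1}$. The equations for $u_\sigma$ and $u_\tau$ show that
\begin{align*}
(u_\tau-u_\sigma,g)&=((a_\sigma-a_\tau)\nabla u_\tau,\nabla v)
\ge((a_\sigma-a_\tau)\nabla u_0,\nabla v)-C\kappa^2\\
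&=\kappa h^d\sum_Q(\sigma_Q-\tau_Q)^2-C\kappa^2\ge\kappa|\Sigma|/8-C\kappa^2.
\end{align*}
We fix $\kappa$ so small that the last expression is positive. Dividing by
$\|g\|_{H^{-r}}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (a) is Lemma \ref{Llow} with $r=0$ and $h$ equal to a large multiple of
$\delta$. It holds for every $n$, since the system with $A=aI$ decouples.

For (b), let $\KK'$ be the closure of the set of compressions of the operators from
$\KK$ to the first component. Compression does not increase distances, so it is
enough to bound the entropy of $\KK'$ from below. By Lemma \ref{LA}, $\KK'$ contains
$(-\Delta+K)^{-1}$ for every symmetric $K\ge0$ whose range lies in the span of
finitely many eigenfunctions of the scalar Laplacian.

Let $X_j$ be the span of the eigenfunctions with numbers $2^{dj}\le m<2^{dj+1}$.
These spaces are mutually orthogonal, $\dim X_j=2^{dj}$, and $-\Delta\lesssim4^j$ on
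$X_j$. For $J\ge1$, let $\mathscr Y$ be the space of the symmetric operators
\[
Y=\sum_{0\le j<J/2}(Y_j+Y_j^*),\qquad Y_j\colon X_j\to X_{J-j}.
\]
Then $\|Y\|=\max_j\|Y_j\|$ and $\dim\mathscr Y\ge J2^{dJ}/2$. Let $\Pi$ be the
orthogonal projection onto $X_0\oplus\dots\oplus X_J$. For $\|Y\|\le1$, put
\[
Z=I-\tfrac12\Pi+\tfrac14Y,\qquad T_Y=(-\Delta)^{-1/2}Z(-\Delta)^{-1/2}.
\]
We have $\frac14\le Z\le1$, and $Z=I$ on the kernel of $\Pi$. Therefore
$T_Y=(-\Delta+K)^{-1}$, where $K=(-\Delta)^{1/2}(Z^{-1}-I)(-\Delta)^{1/2}$ is an
operator of the above kind. So $T_Y\in\KK'$. Considering the part of
$T_Y-T_{Y'}$ that acts from $X_j$ to $X_{J-j}$, we find that
\[
\|T_Y-T_{Y'}\|\gtrsim2^{-J}\|Y-Y'\|.
\]
The unit ball of $\mathscr Y$ contains $2^{\dim\mathscr Y}$ points at mutual distances
at least $1/2$. Hence $\HH(\KK',c2^{-J})\gtrsim J2^{dJ}$, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
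Let $T$ be the difference of two solution operators. By \eqref{basic} and
interpolation,
\[
\|T\|_{H^{-s}\to H^t}\le\|T\|_{H^{-r}\to H^r}\le2^r\|T\|^{1-r}.
\]
So the upper bound follows from Theorem \ref{T1} and \eqref{T2a}. If $T$ is
symmetric, then $\|T\|_{H^{-s}\to H^t}\ge\|T\|_{L_2\to H^r}$ by duality. The lower
bound now follows from Lemma \ref{Llow} with $h^{1-r}$ equal to a large multiple of
$\delta$.
\end{proof}

\appendix
\section{Nonlocal limits of systems with two components}\label{SA}

Here we prove the approximation result used for Theorem \ref{T3}(b). The second
component of the system has a very small amplitude and serves only to add up values
of the first one along long curves.

\begin{lem}\label{LA}
Let $n\ge2$, let $\phi_1,\dots,\phi_m\in C(\overline\square)$, and put
$K=\sum_i(\cdot,\phi_i)\phi_i$. Then the scalar operator $(-\Delta+K)^{-1}$ is a norm
limit of compressions to the first component of solution operators on $\square$ with
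bounded symmetric coefficients $A\ge I$.
\end{lem}

\begin{proof}
We may take $n=2$, adding uncoupled Laplacians if necessary. All the operators below
are symmetric and have norm at most $1$ from $H^{-1}$ to $H^1$. Such operators form
a precompact set in the operator norm on $L_2$, because the embeddings
$H^1\subset L_2\subset H^{-1}$ are compact. It is therefore enough, at each limit
passage, to prove convergence of the quadratic forms.

Fix $N\ge1$. For $Q\in\DD_N$, let $x_Q$ be its center and $Q'$ the concentric closed
cube with half the side. Let $D=[\frac14,\frac34]^{d-1}$, and divide it into slabs
$D_1,\dots,D_m$ of equal measure. Choose disjoint closed intervals $I_Q\subset(0,1)$
of positive length. There is a diffeomorphism $\Psi$ of $\square$, equal to the
identity near the boundary, that maps each box $I_Q\times D$ affinely onto $Q'$.
Indeed, by the disc theorem \cite[Chapter 8, Section 3]{Hi}, two
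orientation-preserving embeddings of a closed $d$-ball into a connected oriented
$d$-manifold differ by a compactly supported diffeomorphism. We apply this
successively to small smooth convex neighborhoods of the boxes, each time in the
complement of those already in place. This complement is connected since $d\ge2$.

For $y=(y_1,y')\in(0,1)\times D_i$, set
\[
\Phi(y)=-\sum_Q|Q|\,\phi_i(x_Q)\,\frac{|I_Q\cap(0,y_1)|}{|I_Q|}.
\]
For $\varepsilon>0$ and $u,w\in H^1_0(\square)$, consider the form
\[
a_\varepsilon(u,w)=\|\nabla u\|^2+\|\nabla w\|^2+\frac m{|D|}\int_{(0,1)\times D}
\bigl|\varepsilon^{-1}\partial_1(w\circ\Psi)-\Phi\,\partial_1(u\circ\Psi)\bigr|^2dy.
\]
After the change of variables $x=\Psi(y)$, this is the form of a system with a
bounded symmetric coefficient $A\ge I$. The compression $T_{N,\varepsilon}$ of its
solution operator satisfies
\[
(T_{N,\varepsilon}f,f)=\sup_{u,v}\bigl(2(f,u)-a_\varepsilon(u,\varepsilon v)\bigr).
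\]
The expression under the supremum increases as $\varepsilon\downarrow0$, and in the
limit the term $\varepsilon^2\|\nabla v\|^2$ disappears. The functions
$\partial_1(v\circ\Psi)$ are dense in the subspace of $L_2((0,1)\times D)$ formed by
the functions with zero mean in $y_1$. Taking the supremum over $v$, we conclude
that $T_{N,\varepsilon}\to T_N$, where
\[
(T_Nf,f)=\sup_u\bigl(2(f,u)-q_N(u)\bigr),\qquad
q_N(u)=\|\nabla u\|^2+\sum_i\fint_{D_i}\ell_N(u,y')^2\,dy'.
\]
Here, for almost every $y'\in D_i$, integration by parts gives
\[
\ell_N(u,y')=\int_0^1\Phi\,\partial_1(u\circ\Psi)\,dy_1
=\sum_Q|Q|\,\phi_i(x_Q)\fint_{I_Q}u(\Psi(y_1,y'))\,dy_1.
\]

It remains to let $N\to\infty$. Put $q(u)=\|\nabla u\|^2+\sum_i(u,\phi_i)^2$ and
$T=(-\Delta+K)^{-1}$, so that $(Tf,f)=\sup_u(2(f,u)-q(u))$. If
$u\in C_c^\infty(\square)$, then $\ell_N(u,y')$ is a Riemann sum that converges to
$(u,\phi_i)$ uniformly in $y'\in D_i$. Hence $q_N(u)\to q(u)$ and, by density,
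\[
\liminf_{N\to\infty}(T_Nf,f)\ge(Tf,f).
\]

For the opposite inequality, we use that $\Psi$ is affine on each box. Thus
$\fint_{D_i}\ell_N(u,y')\,dy'=(u,\phi_{i,N})$, where
\[
\phi_{i,N}=2^dm\sum_Q\phi_i(x_Q)\one_{\Psi(I_Q\times D_i)}.
\]
These functions are uniformly bounded and have mean $\phi_i(x_Q)$ on each $Q$. So they
converge to $\phi_i$ weakly in $L_2$ and strongly in $H^{-1}$. By Jensen's inequality,
\[
q_N(u)\ge\|\nabla u\|^2+\sum_i(u,\phi_{i,N})^2\ge(1-o(1))\,q(u)
\]
uniformly in $u$. This gives $\limsup_{N\to\infty}(T_Nf,f)\le(Tf,f)$, and the lemma
is proved.
\end{proof}

\end{document}
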